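# The minimax exponent for the Hurst function of multifractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical multifractional Brownian motion is observed at the times $k/n$. Its Hurst function is $\eta$-Hölder with values in $[a,b]$. For $b>1/2$ and every $\eta>0$, we prove that the minimax risk, at a point and in supremum norm, is
$$n^{-\min\{\eta/(2\eta+1),\ 2(\eta-b)_+\}+o(1)}.$$
If moreover $\eta<b$, no consistent estimator exists, even when the whole path is observed. For every $b$ and every $\eta>b$, the usual exponent $\eta/(2\eta+1)$ is attainable exactly when $2(\eta-b)\ge\eta/(2\eta+1)$. The sup-norm minimax rate is then $(n\log n)^{-\eta/(2\eta+1)}$.

## 1. Introduction

Let $W$ be a Hermitian complex Gaussian white noise, and put
$$B(t,h)=\int_{\mathbb R}(e^{itx}-1)k(h,x)\,W(dx),\qquad k(h,x)=K(h)e^{i\beta(h)\operatorname{sgn}x}|x|^{-h-1/2}.$$
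Here $K(h)^2=h\Gamma(2h)\sin(\pi h)/\pi$, and $\beta$ is a fixed real analytic function on $(0,1)$. The classical multifractional Brownian motion (mBm) is $X(t)=B(t,H(t))$. The choice $\beta=0$ gives the harmonizable mBm, and general $\beta$ covers all the processes $X_{(a^+,a^-)}$ of [BS].

Write $[f]_\gamma$ for the $\gamma$-Hölder seminorm. With $p=\lceil\eta\rceil-1$, put $|f|_\eta=\sum_{1\le i\le p}\|f^{(i)}\|_\infty+[f^{(p)}]_{\eta-p}$. Fix $0<a<b<1$, $L>0$ and $t_0\in(0,1)$, and let
$$\mathcal H=\{H:[0,1]\to[a,b]\ :\ |H|_\eta\le L\}.$$
For estimators based on $(X(k/n))_{1\le k\le n}$, define
$$\mathcal R_n(t_0)=\inf_{\hat H}\sup_{H\in\mathcal H}E|\hat H(t_0)-H(t_0)|,\qquad \mathcal R_n^\infty=\inf_{\hat H}\sup_{H\in\mathcal H}E\|\hat H-H\|_\infty .$$
We use the abbreviations $\eta_1=\eta\wedge1$, $\eta_2=\eta\wedge2$ and
$$\kappa_0=\frac{\eta}{2\eta+1},\qquad \kappa_1=2(\eta-b)_+,\qquad \kappa_2=\frac{\eta}{\eta+2b+1}.$$

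### Previous results

Bardet and Surgailis [BS, Theorems 1–2 and Proposition 3] assume $\eta>\sup H$. They obtain every pointwise exponent below $\min\{\eta_2/(2\eta_2+1),\kappa_1\}$. Their uniform exponents, on compact subintervals, are at best

- $2\eta_2/(4\eta_2+3)$ in probability, requiring $\eta>\sup H+1/12$;
- $\eta_2/(4\eta_2+3)$ almost surely, requiring $\eta>\sup H+1/6$.

They prove no lower bound.

Shen and Hsing [SH] obtained the minimax rate $(n\log^2n)^{-\kappa_0}$ for classes of smooth Hurst functions, all with $\eta>1$.

Mies and Wilkens [MW] obtained the pointwise rate $n^{-\kappa_0}$ for all $\eta>0$ for a different process, the Itô-mBm. They point out that all work on the classical mBm requires $\eta>\sup H$. In their Section 4 they leave open whether the difficulties with rough $H$ "are intrinsic to the problem, or could be overcome by improved estimation procedures".

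### New results

We show that the difficulties are intrinsic, and we measure them.

**Theorem 1.**

(a) If $b>1/2$, then for every $\eta>0$ both $\mathcal R_n(t_0)$ and $\mathcal R_n^\infty$ equal $n^{-\min(\kappa_0,\kappa_1)+o(1)}$.

(b) If $b\le1/2$ and $\eta>b$, then $\mathcal R_n(t_0)\ge n^{-\max(\kappa_1,\kappa_2)-o(1)}$.

**Theorem 2.** Let $b>1/2$ and $\eta<b$. No sequence of measurable functions of the whole path $(X(t))_{0\le t\le1}$ converges in probability to $H(t_0)$ for every $H\in\mathcal H$.

**Theorem 3.** Let $\eta>b$, with $b$ arbitrary.

(a) Put $\psi_n=(n\log n)^{-\kappa_0}+n^{-\kappa_1}/\log n$. An explicit estimator satisfies $\sup_{\mathcal H}E\|\hat H-H\|_\infty\le C\psi_n$, and $\|\hat H-H\|_\infty=O(\psi_n)$ almost surely.

(b) Suppose instead that $\sigma X$ is observed, where $\sigma$ is unknown, lies between two positive constants, and satisfies $|\sigma|_\eta\le L$. Then (a) holds with $\psi_n=(\log n/n)^{\kappa_0}+n^{-\kappa_1}$.

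(c) $\mathcal R_n^\infty\ge c(n\log n)^{-\kappa_0}$ and $\mathcal R_n(t_0)\ge c(n\log^2n)^{-\kappa_0}$.

If $\kappa_1<\kappa_0$, then $\eta<2b$, and so $\kappa_2<\kappa_0$. Hence, **for every $b$ and every $\eta>b$, the exponent $\kappa_0$ is attainable if and only if $\kappa_1\ge\kappa_0$**. In that case $\mathcal R_n^\infty\asymp(n\log n)^{-\kappa_0}$.

Theorems 1 and 2 are the main contribution. Theorem 3 uses standard methods, and for smooth $H$ it is close to [SH]. It improves the uniform rates of [BS], removes their gap conditions, and holds on all of $[0,1]$. We do not determine the factor $n^{o(1)}$ when $\kappa_1<\kappa_0$. We also leave open the exact exponent when $b\le1/2$ and $\kappa_1<\min(\kappa_0,\kappa_2)$.

### Idea of the lower bound

A rough perturbation $\xi$ of $H$ adds approximately $D(t)\xi(t)$ to the path, where $D=\partial_hB$. A random $\xi$ can therefore imitate a change in the local covariance. A rough mean has the same effect in variance estimation [WBCL].

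The difficulty here is that $D$ is random, rough and correlated with the path, whereas a prior on $H$ must be independent of $B$. We give $\xi$ a random local covariance whose law is almost invariant under the affine maps induced by $D$. This is modelled on the quasi-invariance of Brownian motion on a Lie group [AH]. We then linearize one scale at a time, in the spirit of Bony's paralinearization, and apply Lindeberg's replacement method.

## 2. Preliminaries

We use a version of $B$ that is smooth in $h$. By the theorems of Kolmogorov and Fernique, the supremum of $|\partial_h^lB|$ over a compact set has Gaussian tails.

**Two priors.** Suppose two priors on $\mathcal H$, indexed by $\theta=0,1$, satisfy $|H(t_0)-h-\theta\delta|\le\delta/4$. Suppose also that the resulting laws of the data are within total variation distance $1/2$. Comparing an estimator with $h+\delta/2$ gives a test between them. So, under one of the priors, every estimator errs by at least $\delta/4$ with probability at least $1/4$.

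**Interpolation.** Fix $0\le\varphi\in C_c^\infty(-1,1)$ with $\sum_k\varphi(\cdot-k)=1$, and put $\Pi_ny=\sum_ky(k/n)\varphi(n\,\cdot-k)$. This function agrees with $y$ on the grid. If $[y]_\gamma\le A$ with $\gamma<1$, then
$$|\Pi_ny-y|\le An^{-\gamma},\qquad |(\Pi_ny)^{(i)}|\le C_iAn^{i-\gamma}\quad(i\ge1).$$
Treating distances below and above $1/n$ separately gives
$$[\Pi_ny]_\gamma\le CA,\qquad |\Pi_ny|_\eta\le CAn^{\eta-\gamma}\quad(\eta\ge\gamma).\tag{1}$$

**A localized representation.** Fix $0<\gamma<h<1$. Choose $\rho>0$ such that $h-4\rho\ge\gamma$, $h+4\rho<1$, and $K,\beta$ are analytic in the disc of radius $4\rho$ about $h$. Our Fourier convention is $y(t)=\int e^{itx}\hat y(x)\,dx$.

Let $\psi$ be the sixth derivative of an even real function in $C_c^\infty(-1,1)$, normalized by $2\pi\int_0^\infty x^{2h}|\hat\psi|^2dx=K(h)^2$. For complex $|z|<4\rho$ define
$$\hat\psi_z(x)=\hat\psi(x)\frac{k(h+z,x)}{k(h,x)},\qquad \Psi(t,z;u,s)=s^{h+z}\psi_z\Big(\frac{t-u}{s}\Big).$$
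These functions are analytic in $z$, and $\Psi$ is real for real $z$. Since $\hat\psi$ vanishes to order six at $0$, four integrations by parts give $|\psi_z^{(i)}(t)|\le C(1+|t|)^{-4}$ for $i\le3$ and $|z|\le3\rho$.

Let $M$ be real white noise on $\mathbb R\times(0,\infty)$ with intensity $du\,ds/s^2$. For a Borel set $Q$ put
$$B_Q(t,z)=\int_Q[\Psi(t,z;u,s)-\Psi(0,z;u,s)]\,dM.$$
When $Q$ is the whole half-plane, this field has the law of $B(t,h+z)$ for real $z$. To see this, apply Plancherel's formula in $u$, use $s^z\hat\psi_z(sx)=\hat\psi(sx)k(h+z,x)/k(h,x)$, and integrate in $s$. We identify the two fields.

For every $Q$, all $t,t'\in[0,1]$ and $|z|\le3\rho$,
$$E|\partial_t^iB_Q(t,z)|^2\le C\int_Qs^{2(h+\Re z-i)}\Big(1+\frac{|t-u|}{s}\Big)^{-8}\frac{du\,ds}{s^2}\quad(1\le i\le3),\tag{2}$$
$$E|B_Q(t,z)-B_Q(t',z)|^2\le C\int_0^\infty s^{2(h+\Re z)}\Big(1\wedge\frac{|t-t'|^2}{s^2}\Big)\frac{ds}{s}\le C|t-t'|^{2(\gamma+\rho)}.\tag{3}$$
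We use (2) only where its right side is locally bounded in $t$.

## 3. Hiding the Hurst function

**Proposition 4.** Let $1/2<\alpha<\gamma<h<1$. For large integers $m$ put
$$\tau=2^{-m\alpha},\qquad\delta=m\tau2^{-m\gamma},\qquad U=[t_0-2^{1-m},\,t_0+2^{1-m}].$$
There are random functions $z^0,z^1$, independent of $B$ and vanishing outside $U$, which surely satisfy
$$[z^\theta]_\gamma\le Cm\tau,\qquad |z^\theta(t_0)-\theta\delta|\le C\delta/m .$$
Moreover, the total variation distance between the laws of the two paths $\big(B(t,h+z^\theta(t))\big)_{0\le t\le1}$ tends to $0$ as $m\to\infty$.

In the proof, $x\lesssim y$ means $x\le Cm^Cy$, with $C$ independent of $m$ and of the level $j$.

### Step 1. Cells

A cell of level $j$ is an interval $I=t_0+2^{-j}[k,k+1]$ with $k\in\mathbb Z$. Let $t_I$ be its centre and $I^-$ its parent. Put $\langle t\rangle_I=1+2^j|t-t_I|$, so that $\sum_I\langle t\rangle_I^{-2}\le C$ at each level.

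Fix a closed interval $J\subset(0,1)$ centred at $t_0$, with length a power of $2$. At level $j\ge m$ let

- $\mathcal A_j$ be the set of cells in $J$;
- $\mathcal U_j$ be the set of the $2^{j-m+2}$ cells in $U$;
- $\mathcal I_j$ be $\mathcal U_j$ without its two leftmost and two rightmost cells.

Put $\chi_j(t)=1\wedge2^j\operatorname{dist}(t,U^c)$. For $I\in\mathcal U_j$, let $T_I$ be the tent function of height $1$ and half-width $2^{-j}$ centred at the left endpoint of $I$. For the leftmost cell put $T_I=0$ instead.

Let $Q_I=I\times(2^{-j-1},2^{-j}]$, and define $A_I$ and its Taylor coefficients by
$$A_I(t,z)=\int_{Q_I}\Psi(t,z;u,s)\,dM=\sum_{r\ge0}(z/\rho)^rA_{I,r}(t).$$
The function $A_I(\cdot,0)$ is supported within distance $2^{-j}$ of $I$. Hence
$$A_I(0,0)=0\quad(I\in\mathcal A_j),\qquad \chi_jA_I(\cdot,0)=A_I(\cdot,0)\quad(I\in\mathcal I_j).\tag{4}$$

Let $B_j=B_Q$, where $Q$ is the complement of all the boxes $Q_I$ with $I\in\mathcal A_i$, $i>j$. Then
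$$B_j(t,z)-B_{j-1}(t,z)=\sum_{I\in\mathcal A_j}[A_I(t,z)-A_I(0,z)].$$
Put $D_*=\partial_zB_m(t_0,0)$. As $m\to\infty$, it converges in $L^2$ to the nondegenerate Gaussian variable $\partial_hB(t_0,h)$.

For a continuous $f$ that is $C^2$ on each cell of level $j$, write
$$|f|_j(t)=\sum_{i=0}^22^{-ij}|f^{(i)}(t)|,\qquad\|f\|_j=\sup_{t\in U}|f|_j(t).$$
In this section $|\cdot|_j$ always has this meaning. Note that $|fg|_j\le2|f|_j|g|_j$.

### Step 2. The priors

A *state* of level $j$ is a family $(\lambda_I,V_I)_{I\in\mathcal U_j}$, where $\lambda_I\in\mathbb R$ and $V_I$ is a symmetric matrix indexed by $0,\dots,j$. Consider the Markov chain
$$\lambda_I=\lambda_{I^-}+j^{-3}\omega_I,\qquad V_I=(V_{I^-}\oplus e^{\lambda_I})+j^{-3}e^{\lambda_I}\Omega_I.\tag{5}$$
Here $\Omega_I$ is symmetric. The $\omega_I$ and the upper triangular entries of the $\Omega_I$ are independent, with density $\cos^2(\pi x/2)$ on $[-1,1]$.

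Call a state *admissible* if all $|\lambda_I|$ and all operator norms $\|V_I-\mathrm{Id}\|$ are at most $1/10$. We have $\|\Omega_I\|\le j+1$ and $\sum_{j>m}(j+1)j^{-3}\le C/m$. So for large $m$, a chain started from an admissible state of any level $j\ge m$ keeps $|\lambda_I|\le1/5$ and $\|V_I-\mathrm{Id}\|\le1/2$.

For the priors, start the chain at level $m$ from $(0,\mathrm{Id})$. Then $|\lambda_I|+\|V_I-\mathrm{Id}\|\le C/m$ at all levels. Take copies $A_I^{(0)},\dots,A_I^{(j)}$ of $A_I$ and standard normal variables $g_I$. The chain, these copies, the $g_I$ and $M$ are all independent. For $j>m$ and $I\in\mathcal U_j$ put
$$\xi_I=\mathbf 1_{\{I\in\mathcal I_j\}}\,\chi_j\sum_{r,l=0}^j(V_I^{1/2})_{rl}A^{(l)}_{I,r}+j^{-1}2^{-j\gamma}e^{\lambda_I/2}g_IT_I .$$
The first term will imitate changes of covariance. The second will absorb linearization errors.

Let $I_0\in\mathcal I_{m+1}$ be the cell with left endpoint $t_0$, and define
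$$v_m^2=EA_{I_0}(t_0,0)^2,\qquad\phi_m(t)=v_m^{-2}E[A_{I_0}(t,0)A_{I_0}(t_0,0)].$$
By scaling, $v_m=c2^{-mh}$ with $c>0$, and $\|\phi_m\|_m\le C$. Also $\phi_m(t_0)=1$, and $\phi_m$ vanishes outside $U$. For $\theta\in\{0,1\}$ put
$$z_m=\theta\delta\phi_m,\qquad z_j=z_{j-1}+\tau\sum_{I\in\mathcal U_j}\xi_I,$$
$$X_j(t)=B_j(t,z_j(t)),\qquad D_j(t)=\partial_zB_j(t,z_j(t)).$$
The last two functions are used only on events where $|z_j|\le\rho/2$.

Let $\mathcal F_j$ be generated by $M$ on the set defining $B_j$ and by the prior variables of levels at most $j$.

### Step 3. Good events

Let $G_m$ be the event that $|D_*|\ge1/m$ and that, for $t\in U$ and $|z|\le2\rho$,
$$|B_m(t,z)|\le m,\qquad|\partial_t^iB_m(t,z)|\le2^{m(i-\gamma)}\quad(i=1,2).$$
For $j>m$, let $G_j\in\mathcal F_j$ be the event that $G_{j-1}$ holds, that $|g_I|\le j$ for $I\in\mathcal U_j$, and that
$$|A(\cdot,z)|_j(t)\le j^{-1}2^{-j\gamma}\langle t\rangle_I^{-3}\qquad(t\in\mathbb R,\ |z|\le2\rho)\tag{6}$$
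for all $I\in\mathcal A_j$ and $A\in\{A_I,A_I^{(0)},\dots,A_I^{(j)}\}$. Put $G_\infty=\bigcap_jG_j$.

We claim that $P(G_\infty)\to1$. On the circle $|z|=3\rho$, the decay of $\psi_z$ and the bounds (2) and (3) give
$$\|\partial_t^iA_I(t,z)\|_{L^2}\le C2^{j(i-\gamma-\rho)}\langle t\rangle_I^{-4}\quad(0\le i\le3),$$
$$\|B_m(t,z)\|_{L^2}\le C,\qquad\|\partial_t^iB_m(t,z)\|_{L^2}\le C2^{m(i-\gamma-\rho)}\quad(t\in U,\ 1\le i\le3).$$
Apply Cauchy's formula in $z$, and the inequality $\sup_{I'}|f|\le|I'|^{-1}\int_{I'}|f|+\int_{I'}|f'|$ on each cell $I'$. For $B_m$, Markov's inequality then gives $P(G_m)\to1$. For $A_I$, equivalence of Gaussian moments gives, for every $q\ge2$,
$$\Big\|\sup_{t,\ |z|\le2\rho}\langle t\rangle_I^3\,|A_I(\cdot,z)|_j(t)\Big\|_{L^q}\le C_q2^{-j(\gamma+\rho)}.$$
There are at most $(j+2)2^j$ functions in (6). A union bound with $q\rho>2$, together with the Gaussian tails of the $g_I$, proves the claim.

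On $G_j$, Cauchy's estimate bounds the $r$th Taylor coefficient of each $A$ by $2^{-r}$ times the right side of (6). Therefore
$$|\xi_I|_j(t)\le C2^{-j\gamma}\langle t\rangle_I^{-3},\qquad\|z_j-z_{j-1}\|_j\le C\tau2^{-j\gamma}.\tag{7}$$
This uses only the conditions on the prior variables. Define $z^\theta=\lim_jz_j$ if those conditions hold at all levels, and $z^\theta=z_m$ otherwise. Then $z^\theta$ is independent of $B$. The two bounds on $z^\theta$ in the proposition follow from (7), since $\sum_j2^{-j\gamma}(1\wedge2^jx)\le Cx^\gamma$.

Summing over levels gives the following bounds on $G_j$, for $t\in U$, $|z|\le\rho$, $i=1,2$ and $l\le4$:
$$\begin{gathered}|z_j|\lesssim\tau2^{-m\gamma},\qquad|z_j^{(i)}|\lesssim\tau2^{j(i-\gamma)},\\ |\partial_z^lB_j|\lesssim1,\qquad|\partial_t^i\partial_z^lB_j|\lesssim2^{j(i-\gamma)}.\end{gathered}\tag{8}$$
In particular $\|z_j\|_j\le\tau\le\rho/2$ for large $m$. By the chain rule, (6) and (7), we also have on $U$
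$$|D_j^{(i)}|\lesssim2^{j(i-\gamma)},\qquad|D_j-D_{j-1}|\lesssim2^{-j\gamma},\qquad|D_m-D_*|\lesssim2^{-m\gamma}.\tag{9}$$

### Step 4. Linearizing one level

For $j>m$ and $I\in\mathcal U_j$, put $z_I=z_{j-1}(t_I)$ and $D_I=D_{j-1}(t_I)$. These variables are $\mathcal F_{j-1}$-measurable. Define
$$L_j=\sum_{\mathcal A_j\setminus\mathcal I_j}A_I(\cdot,0)+\chi_j\sum_{\mathcal I_j}\sum_{r=0}^j(z_I/\rho)^rA_{I,r}+\tau\sum_{\mathcal U_j}D_I\xi_I,$$
and $R_j=X_j-X_{j-1}-L_j$. By (4), $R_j$ is continuous and vanishes outside $U$. We claim that on $G_j$
$$\|R_j\|_j\lesssim\tau2^{-2j\gamma}.\tag{10}$$

By (7)–(9), for $t\in U$,
$$|D_{j-1}-D_I|_j(t)\lesssim2^{-j\gamma}\langle t\rangle_I,\qquad|z_j-z_I|_j(t)\lesssim\tau2^{-j\gamma}\langle t\rangle_I,\tag{11}$$
$$|z_j|_j(t)\lesssim\tau2^{-j\gamma}\big(1+2^j\operatorname{dist}(t,U^c)\big).\tag{12}$$
Also, if $y,\tilde y\in\{0,z_I,z_j\}$, then
$$|A_I(\cdot,y)-A_I(\cdot,\tilde y)|_j(t)\le C\,|y-\tilde y|_j(t)\,2^{-j\gamma}\langle t\rangle_I^{-3}.\tag{13}$$
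This follows from (6) on writing the difference as $(y-\tilde y)\int_0^1\partial_zA_I(t,\tilde y+s(y-\tilde y))\,ds$.

By (4), $R_j$ is the sum of the following six terms.

1. $B_{j-1}(t,z_j)-B_{j-1}(t,z_{j-1})-D_{j-1}\cdot(z_j-z_{j-1})$. By Taylor's formula and (8), this is $(z_j-z_{j-1})^2$ times a function with $\|\cdot\|_j\lesssim1$. Apply (7).
2. $\tau\sum_{\mathcal U_j}(D_{j-1}-D_I)\xi_I$. Apply (7) and (11).
3. $\sum_{\mathcal A_j\setminus\mathcal I_j}[A_I(t,z_j)-A_I(t,0)]$. For these cells $2^j\operatorname{dist}(t,U^c)\le2\langle t\rangle_I$. Apply (12) and (13).
4. $\sum_{\mathcal I_j}\big\{\chi_j[A_I(t,z_j)-A_I(t,z_I)]+(1-\chi_j)[A_I(t,z_j)-A_I(t,0)]\big\}$. For the first part apply (11) and (13). The second part vanishes unless $\operatorname{dist}(t,U^c)\le2^{-j}$, and there we apply (12) and (13).
5. $\chi_j\sum_{\mathcal I_j}\sum_{r>j}(z_I/\rho)^rA_{I,r}$. Its norm is at most $C\tau2^{-j}2^{-j\gamma}$.
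6. $-\sum_{\mathcal A_j}[A_I(0,z_j)-A_I(0,0)]$. Since $\langle0\rangle_I\ge c2^j$, its norm is at most $C\tau2^{-2j}2^{-j\gamma}$.

In terms 2–4, the summand for $I$ is $\lesssim\tau2^{-2j\gamma}\langle t\rangle_I^{-2}$. Summing over $I$ proves (10).

### Step 5. Absorbing the hidden variables into the state

At level $m$ set $z_I=0$ and $D_I=D_*$. For $I\in\mathcal U_j$, let $e_I=((z_I/\rho)^r)_{0\le r\le j}$ and $e_0=(1,0,\dots,0)^\top$. Put
$$d_I=(D_I/D_*)^2,\qquad P_I=\frac{e_Ie_I^\top-e_0e_0^\top}{\tau^2D_*^2},$$
$$\lambda_I'=\lambda_I+\log d_I,\qquad V_I'=d_IV_I+P_I.$$
Write $S_j=(\lambda_I',V_I')_{I\in\mathcal U_j}$. In particular $S_m=(0,\mathrm{Id})$.

For a matrix $V$ let
$$\Gamma_I[V](t,t')=\chi_j(t)\chi_j(t')\sum_{r,r'=0}^jV_{rr'}E[A_{I,r}(t)A_{I,r'}(t')].$$
Given $\mathcal F_{j-1}$ and the prior state of level $j$, the process $L_j$ is centred Gaussian. Apart from its tent, a cell $I\in\mathcal I_j$ contributes the covariance
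$$\Gamma_I[e_Ie_I^\top+\tau^2D_I^2V_I]=\Gamma_I[e_0e_0^\top]+\tau^2D_*^2\,\Gamma_I[V_I'].$$
By (4), the full conditional covariance of $L_j$ is therefore
$$\sum_{\mathcal A_j}\operatorname{Cov}A_I(\cdot,0)+\tau^2D_*^2\Big(\sum_{\mathcal I_j}\Gamma_I[V_I']+j^{-2}4^{-j\gamma}\sum_{\mathcal U_j}e^{\lambda_I'}\,T_I\otimes T_I\Big).\tag{14}$$
It depends only on $D_*$ and $S_j$.

We now show that $S_j$ almost follows the chain (5). On $G_{j-1}$, the bounds (7)–(9) give $|D_I-D_{I^-}|\lesssim2^{-j\gamma}$ and $|z_I-z_{I^-}|\lesssim\tau2^{-j\gamma}$. Hence
$$|d_I-d_{I^-}|\lesssim2^{-j\gamma},\qquad|d_I-1|\lesssim2^{-m\gamma},\qquad\|P_I\|\lesssim2^{-m(\gamma-\alpha)}.$$
So $S_j$ is admissible for large $m$.

Moreover, every entry of $P_I-(P_{I^-}\oplus0)$ is $\lesssim2^{-j\gamma}/\tau$. For the old entries, use that all powers are $1$-Lipschitz on $[-1/2,1/2]$. For the new entries, use $|z_I/\rho|^j\le C\tau2^{-j}$.

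Direct substitution shows that $S_j$ is obtained from $S_{j-1}$ by the rule (5), with the innovations
$$\omega_I'=\omega_I+j^3\log(d_I/d_{I^-}),$$
$$\Omega_I'=\Omega_I+j^3e^{-\lambda_I'}\big[(d_I-d_{I^-})(V_{I^-}\oplus0)+P_I-(P_{I^-}\oplus0)\big].$$
The first shift is $\mathcal F_{j-1}$-measurable. The second is determined once the $\omega_I$ are also given.

The square root of the innovation density has a square-integrable derivative on $\mathbb R$. Squared Hellinger distance is subadditive over products. So shifting a vector of innovations by $v$ changes its law by at most $C|v|_2$ in total variation. Here there are $O(j^22^{j-m})$ coordinates, each shifted by $\lesssim j^32^{-j\gamma}/\tau$.

Let $\mathsf K_j$ denote the transition kernel of (5). We conclude that on $G_{j-1}$
$$d_{TV}\big(\mathcal L(S_j\mid\mathcal F_{j-1}),\,\mathsf K_j(S_{j-1},\cdot)\big)\lesssim\varepsilon_j:=\tau^{-1}j^42^{(j-m)/2-j\gamma}.\tag{15}$$
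Since $\gamma>1/2$,
$$\sum_{j\ge m}\varepsilon_j\lesssim2^{-m(\gamma-\alpha)}.\tag{16}$$

### Step 6. Replacing the levels one at a time

Let $f$ be a Lipschitz function of finitely many values of the path, with $0\le f\le1$. Such functions determine the total variation distance.

Given $D_*$ and an admissible state $S$ of level $j$, run a fresh copy of the chain (5) from $S$. Given this chain, let $N_i$, $i>j$, be independent centred Gaussian processes, where $N_i$ has the covariance (14) of the chain's state at level $i$. Their pointwise variances decay geometrically, so we may define
$$F_j(x,S)=Ef\Big(x+\sum_{i>j}N_i\Big).$$
The dependence on $D_*$ is suppressed.

**Claim.** Suppose $|D_*|\ge1/m$. Let $R$ be continuous, zero outside $U$, and $C^2$ on each cell of level $j$, with $\|R\|_j\lesssim\tau2^{-2j\gamma}$. Then
$$|F_j(x+R,S)-F_j(x,S)|\lesssim\varepsilon_j.\tag{17}$$

To prove this, write $R$ as its piecewise linear interpolant at level $j+1$ plus the successive differences of finer interpolants. This gives
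$$R=\sum_{i>j}\sum_{I\in\mathcal U_i}c_IT_I,\qquad|c_I|\le C4^{j-i}\|R\|_j.$$
Given the fresh chain, $\sum_iN_i$ contains independent Gaussian multiples of these tents, with standard deviations at least $c\tau|D_*|i^{-1}2^{-i\gamma}$. Adding $R$ shifts the corresponding standard normal variables by a vector of squared length
$$\lesssim\sum_{i>j}2^{i-m}\,16^{j-i}\,2^{-4j\gamma}\,i^24^{i\gamma}\le Cj^22^{j-m}4^{-j\gamma}\le C\varepsilon_j^2.$$
The total variation cost of a standard Gaussian shift is at most its length. This proves (17).

Put $q_j^\theta=E[\mathbf 1_{G_j}F_j(X_j,S_j)]$. We pass from $q_j^\theta$ to $q_{j-1}^\theta$ by three replacements.

1. Replace $X_j$ by $X_{j-1}+L_j$. By (10) and (17), this costs $\lesssim\varepsilon_j$.
2. Replace $G_j$ by $G_{j-1}$. This costs at most $P(G_{j-1}\setminus G_j)$.
3. Conditionally on $\mathcal F_{j-1}$, replace the law of $S_j$ by $\mathsf K_j(S_{j-1},\cdot)$, keeping the conditional law (14) of $L_j$. By (15), this costs $\lesssim\varepsilon_j$.

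By the definition of $F_{j-1}$, the result is $q_{j-1}^\theta$.

As $j\to\infty$, $\sum_{i>j}N_i(t)\to0$ in probability. Also $X_j(t)\to B(t,h+z^\theta(t))$ in probability on $G_\infty$. Summing the costs and using (16), we obtain
$$\big|Ef\big(B(\cdot,h+z^\theta)\big)-q_m^\theta\big|\le2P(G_\infty^c)+Cm^C2^{-m(\gamma-\alpha)}.\tag{18}$$

It remains to compare $q_m^0$ with $q_m^1$. None of $G_m$, $D_*$, $S_m$ depends on $\theta$. The two versions of $X_m$ differ by $\delta D_*\phi_m+R_m$, where
$$R_m=\delta\phi_m\int_0^1[\partial_zB_m(t,s\delta\phi_m)-D_*]\,ds.$$
On $G_m$ we have $\|R_m\|_m\lesssim\tau2^{-2m\gamma}$, so (17) removes $R_m$.

Finally, $N_{m+1}$ contains an independent copy of $A_{I_0}(\cdot,0)$. That copy is $\phi_m$ times a $N(0,v_m^2)$ variable, plus an independent process. Removing $\delta D_*\phi_m$ therefore costs at most
$$\delta|D_*|/v_m\lesssim2^{m(h-\alpha-\gamma)},$$
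which tends to $0$ because $\alpha+\gamma>1$.

These bounds and (18) are uniform in $f$. Proposition 4 is proved. ∎

## 4. Proofs of Theorems 2 and 1(a)

**Theorem 2.** Choose $\max(1/2,a,\eta)<\alpha<\gamma<h<b$ and fix a large $m$. The functions $h+z^\theta$ belong to $\mathcal H$, and the two-prior argument applies to the whole path. If estimators were consistent for each $H$, dominated convergence would make them consistent under both priors. This is a contradiction. ∎

**Theorem 1(a).** We use Theorem 3, which is proved in Sections 5 and 6. The upper bound is Theorem 3(a) when $\eta>b$, and it is trivial otherwise.

Since $\mathcal R_n^\infty\ge\mathcal R_n(t_0)$, it suffices to bound $\mathcal R_n(t_0)$ from below. If $\eta<b$, the preceding priors give $\mathcal R_n(t_0)\ge c$. If $\kappa_1\ge\kappa_0$, we use Theorem 3(c).

There remains the case $\eta\ge b$ and $\kappa_1<\kappa_0$, in which $\eta-b<1/4$. Choose $\alpha<\gamma<h<b$ close to $b$. Let $m$ be the least positive integer with $m^22^{-m\alpha}\le n^{\gamma-\eta}$.

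By (1), the functions $h+\Pi_nz^\theta$ belong to $\mathcal H$ for large $n$. They produce exactly the same grid observations as $h+z^\theta$. Since $\eta-\gamma<\alpha$, we have $2^m=o(n)$, and hence
$$|\Pi_nz^\theta-z^\theta|\le Cm\tau n^{-\gamma}=o(\delta).$$
The two-prior argument gives
$$\mathcal R_n(t_0)\ge\delta/16=n^{-(\eta-\gamma)(1+\gamma/\alpha)+o(1)}.$$
Letting $\alpha\uparrow b$ completes the proof. ∎

## 5. Proof of Theorem 3(a) and (b)

We use quadratic variations, as in [IL, BS], and take logarithms before smoothing, as in [SH]. We also use the Gaussian Hanson–Wright inequality [RV]: for independent standard normal $g_i$,
$$P\Big(\Big|\sum_ic_i(g_i^2-1)\Big|>C\big(\sqrt x\,\|c\|_2+x\|c\|_\infty\big)\Big)\le2e^{-x}.\tag{19}$$

**Second differences.** Let $Z=\sigma X$ and $F(t,s)=\sigma(s)B(t,H(s))$. Fix $\nu\in\{1,2\}$, and put $\Delta=\nu/n$ and $t=k/n$. Then
$$Z(t+\Delta)-2Z(t)+Z(t-\Delta)=\sqrt{v_\nu(t)}\,(U_k+S_k+T_k),$$
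where $v_\nu(t)=\sigma(t)^2(4-4^{H(t)})\Delta^{2H(t)}$ and
$$\begin{aligned}\sqrt{v_\nu}\,U_k&=F(t+\Delta,t)-2F(t,t)+F(t-\Delta,t),\\ \sqrt{v_\nu}\,S_k&=F(t,t+\Delta)-2F(t,t)+F(t,t-\Delta),\\ \sqrt{v_\nu}\,T_k&=\sum_\pm\big[F(t\pm\Delta,t\pm\Delta)-F(t\pm\Delta,t)-F(t,t\pm\Delta)+F(t,t)\big].\end{aligned}$$

The $U_k$ are standard normal. Write $H=H(k/n)$ and $H'=H(k'/n)$. Up to a bounded factor, $EU_kU_{k'}$ is the Fourier transform at $k-k'$ of
$$(2\cos\nu y-2)^2|y|^{-H-H'-1}e^{i(\beta(H)-\beta(H'))\operatorname{sgn}y}.$$
This function is $C^1$, and it and its second derivative are bounded in $L^1$ uniformly over $H,H'\in[a,b]$. So $|EU_kU_{k'}|\le C(1+|k-k'|)^{-2}$, and $\|\operatorname{Cov}U\|\le C$.

For the other two terms we use $|\partial_h^lk|\le C|x|^{-h-1/2}(1+|\log|x||)^l$ and
$$\int(1\wedge\Delta^2x^2)|x|^{-2h-1}(1+|\log|x||)^2dx\le Cn^{-2h}\log^2n.\tag{20}$$
The mean value theorem gives $\|T_k\|_{L^2}\le Cn^{-\eta_1}\log n$.

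By Taylor's formula in $(\sigma,h)$, $\sqrt{v_\nu}S_k$ is an integral of the variables $\partial_h^lB(t,h')$, with $l\le2$ and $|h'-H(t)|\le Cn^{-\eta_1}$. The integrating measures are deterministic, with total mass $O(n^{-\eta_2})$. Put
$$\epsilon=n^{-2(\eta_2-b)},\qquad\Xi=1+\max_{l\le2}\sup_{[0,1]\times[a,b]}|\partial_h^lB|.$$
Using (20) for the covariance, we obtain
$$|S_k|\le C\,\Xi\sqrt\epsilon,\qquad|EU_kS_k|\le Cn^{-\eta_2}\log^2n.$$

**Blocks.** Split $\{2,\dots,n-2\}$ into consecutive blocks of $\ell=\lfloor n^{\eta_1/(1+\eta_1)}\rfloor$ indices, discarding an incomplete last block. For block $i$, let $s_i$ be its first time point. Let $Q_{i,\nu}$ be the block average of the squared second differences of $Z$, and let $\zeta_{i,\nu}$ be the block average of $U_k^2-1$.

On a block, Wick's formula gives
$$\operatorname{Var}\sum_kU_kS_k\le2\|\operatorname{Cov}U\|\sum_kES_k^2\le C\ell\epsilon.$$
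By (19) and Gaussian tail bounds, the following hold for all indices and blocks, outside an event of probability $O(n^{-2})$:
$$|U_k|+\Xi\le C\sqrt{\log n},\qquad|T_k|\le Cn^{-\eta_1}\log^{3/2}n,\qquad|\zeta_{i,\nu}|\le C\sqrt{\log n/\ell},$$
$$\Big|\ell^{-1}\sum_kU_kS_k\Big|\le Cn^{-\eta_2}\log^2n+C\sqrt{\epsilon/\ell}\,\log n.$$
Within a block, $v_\nu(k/n)/v_\nu(s_i)=1+O(\log n/\ell)$. Expanding the square and then the logarithm yields
$$\log Q_{i,\nu}=\log v_\nu(s_i)+\zeta_{i,\nu}+O(r_n),\qquad r_n=\Xi^2\epsilon+\ell^{-1}\log^2n.\tag{21}$$

**Smoothing.** Partition $[0,1]$ into equal intervals of length $w=n^{-1/(2\eta+1)+o(1)}$. On each, fit a polynomial of degree $p$ to the points $(s_i,\log Q_{i,\nu})$ by least squares. Call the resulting piecewise polynomial $\hat g_\nu$.

Each interval contains about $nw/\ell\to\infty$ equispaced design points, so the rescaled Gram matrices converge to a positive definite limit. The fit therefore has weights $O(\ell/(nw))$ and reproduces polynomials of degree $p$.

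At any point, the smoothed $\zeta_{i,\nu}$ is a sum of $O(nw)$ terms $U_k^2-1$ with coefficients $O(1/(nw))$. Apply (19) at $p+1$ equispaced points of each interval, which control the polynomial on that interval. Outside another event of probability $O(n^{-2})$, the smoothed noise is uniformly $O(\sqrt{\log n/(nw)})$.

For (b), let $\hat H$ be $(\hat g_2-\hat g_1)/\log4$, projected onto $[a,b]$. Since $v_2/v_1=4^H$, (21) gives
$$\|\hat H-H\|_\infty\le C\big(w^\eta+\sqrt{\log n/(nw)}+r_n\big).$$
Take $w\asymp(\log n/n)^{1/(2\eta+1)}$.

For (a), we have $\log v_1=g_n\circ H$ with $g_n(h)=\log(4-4^h)-2h\log n$. Here $|g_n\circ H|_\eta\le C\log n$ and $|g_n'|\ge2\log n$. Project $\hat g_1$ onto $g_n([a,b])$ and apply $g_n^{-1}$. The resulting estimator satisfies
$$\|\hat H-H\|_\infty\le C\big(w^\eta+(nw\log n)^{-1/2}+r_n/\log n\big).$$
Take $w\asymp(n\log n)^{-1/(2\eta+1)}$.

The term $\ell^{-1}\log^2n$ is negligible because $\eta_1/(1+\eta_1)>\kappa_0$. We have $\epsilon=n^{-\kappa_1}$ for $\eta\le2$, and $\epsilon\le n^{-2}$ otherwise. The bounds in expectation follow from $E\Xi^2<\infty$. The almost sure bounds follow from the Borel–Cantelli lemma. ∎

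## 6. Proof of Theorem 3(c)

Fix $h\in(a,b)$, and let $\Sigma$ be the covariance matrix of $(B(k/n,h))_{1\le k\le n}$. We identify a function with its vector of grid values and write $\|y\|_\Sigma^2=y^*\Sigma^{-1}y$.

For $y\in C_c^2(\mathbb R)$ with $y(0)=0$, the variable $\zeta_y=\int\overline{\hat y/k(h,\cdot)}\,dW$ satisfies $E[B(t,h)\overline{\zeta_y}]=y(t)$. By Cauchy–Schwarz, for every $\lambda>0$,
$$\|y\|_\Sigma^2\le C\int|x|^{2h+1}|\hat y|^2dx\le C\lambda^{2h+1}\big(\|y\|_2^2+\lambda^{-4}\|y''\|_2^2\big).\tag{22}$$
Interpolating a vector by disjoint bumps of width $1/n$ and taking $\lambda=n$ gives $\|\Sigma^{-1}\|\le Cn^{2h}$.

**Lemma 5.** Let $P,Y$ be jointly Gaussian centred vectors, with $S=\operatorname{Cov}P$ invertible. Put $T=\operatorname{Cov}(S^{-1/2}Y)$. If $\|T\|\le1/25$, then $\mathrm{KL}(\mathcal L(P+Y)\,\|\,\mathcal L(P))\le9\operatorname{tr}T$.

*Proof.* The covariance of $S^{-1/2}(P+Y)$ is $\mathrm{Id}+E$, where $E=N+N^\top+T$ and $NN^\top\le T$. So $\|E\|\le1/2$ and $\operatorname{tr}E^2\le9\operatorname{tr}T$. The divergence equals $\frac12\operatorname{tr}(E-\log(\mathrm{Id}+E))\le\operatorname{tr}E^2$. ∎

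Let $\varphi_w(t)=\varphi((t-t_0)/w)$, with support in $[0,1]$, and put
$$Y(t)=B(t,h+\delta\varphi_w(t))-B(t,h).$$

**Lemma 6.** Let $n$ be large, $0<\delta\le1/\log n$ and $1/w\le\Lambda\le n$. Then $T=\operatorname{Cov}(\Sigma^{-1/2}Y)$ satisfies, uniformly in $t_0$,
$$\operatorname{tr}T\le C\delta^2\big(w^{-2h}+nw\log^2n\big),$$
$$\|T\|\le C\delta^2\big(w^{-2h}+\Lambda w\log^2n+(n/\Lambda)^{2h+1}\log^3n\big).$$

*Proof.* Put $\mu(t,x)=k(h+\delta\varphi_w(t),x)-k(h,x)$ and
$$\mu_*(x)=|x|^{-h-1/2}(1+|\log|x||)e^{2\delta|\log|x||}.$$
Then $|\partial_t^i\mu|\le C\delta w^{-i}\mu_*$ for $i\le2$, and $|\partial_x\mu|\le C\delta\mu_*/|x|$. Split $Y=Y_1+Y_2$, where $Y_2(t)=\int_{|x|>\Lambda}e^{itx}\mu(t,x)\,W(dx)$.

Apply (22) to the integrand of $Y_1$, with $\lambda=|x|+1/w$ for $|x|\le\Lambda$ and $\lambda=1/w$ otherwise. This gives
$$\begin{aligned}E\|Y_1\|_\Sigma^2&\le C\delta^2w\int(1\wedge x^2)\mu_*^2\big(w^{-2h-1}+|x|^{2h+1}\mathbf 1_{|x|\le\Lambda}\big)dx\\&\le C\delta^2\big(w^{-2h}+\Lambda w\log^2n\big).\end{aligned}$$
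The process $Y_2$ vanishes outside the support of $\varphi_w$. A direct bound and one integration by parts give
$$|EY_2(t)Y_2(t')|\le\frac{C\delta^2\Lambda^{-2h}\log^2n}{1+\Lambda|t-t'|}.$$
Now use $\|\Sigma^{-1}\|\le Cn^{2h}$. Summing the diagonal with $\Lambda=n$ gives the trace bound. Summing the rows gives the operator norm bound. ∎

Take $\delta=cw^\eta$ with $c$ small, so that $h+\delta\varphi_w\in\mathcal H$, and take $\Lambda=n/\log^2n$. For both choices of $w$ below, $\|T\|\to0$, since $\eta>h$. By Lemma 5, the divergence from the model $H\equiv h$ is at most
$$Cc^2nw^{2\eta+1}\log^2n+o(1).$$

For $w=(n\log^2n)^{-1/(2\eta+1)}$, Pinsker's inequality and the two-prior argument give the pointwise bound.

For $w=(n\log n)^{-1/(2\eta+1)}$, use $N\asymp1/w$ translates of the bump with disjoint supports. The corresponding Hurst functions are at mutual sup-distance $\delta$. Each has divergence at most $\frac1{10}\log N$ from the constant model when $c$ is small. Fano's method [T, Theorem 2.5] gives $\mathcal R_n^\infty\ge c'\delta$. ∎

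## 7. Proof of Theorem 1(b)

When $h<1/2$, the series (16) diverges. We use a version of Section 3 with a single box.

By Theorem 3(c) we may assume $\max(\kappa_1,\kappa_2)<\kappa_0$, so that $\eta<2b$. Fix $\kappa$ strictly between $\max(\kappa_1,\kappa_2)$ and $\kappa_0$. With $c$ small, put
$$w=n^{-\kappa/\eta},\qquad\delta=cn^{-\kappa},\qquad\tau=\sqrt\delta\,\log n.$$
For $\gamma<h<b$ close enough to $b$, each of
$$\tau n^{\eta-\gamma},\qquad\tau w^\gamma/\delta,\qquad\tau^2w^{2\gamma+1}n^{1+2(h-\gamma)}\tag{23}$$
tends to zero at a polynomial rate.

**The priors.** Let $Q=[t_0-2w,t_0+2w]\times(0,w]$ and $D_*=\partial_zB_{Q^c}(t_0,0)$. Define
$$A_0(t)=B_Q(t,0),\qquad A_1(t)=\delta^{-1}\big[B_Q(t,\delta\varphi_w(t))-B_Q(t,0)\big].$$
Both vanish outside the window $|t-t_0|\le3w$.

By (3), Kolmogorov's criterion and Cauchy's formula, the $\gamma$-Hölder seminorms in $t$ of $B$, $B_Q$ and their first two $z$-derivatives, maximized over $|z|\le\rho$, are bounded in $L^2$. Since $\|B_Q(t_0,z)\|_{L^2}\le Cw^\gamma$, the corresponding suprema of $B_Q$ on the window are $O(w^\gamma)$ in $L^2$. Hence $[A_0]_\gamma$ and $[A_1]_\gamma$ are bounded in $L^2$.

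Let $V-\mathrm{Id}$ be a symmetric $2\times2$ matrix whose three free entries are independent and uniform on $[-1/4,1/4]$. With independent copies $(A_0^{(l)},A_1^{(l)})$ of $(A_0,A_1)$, put
$$\xi=\sum_{r,l=0}^1(V^{1/2})_{rl}A_r^{(l)}.$$
Then $[\xi]_\gamma\le\log n$ with probability tending to one. Take
$$H^\theta=h+\theta\delta\varphi_w+\tau\Pi_n\xi,$$
omitting the last term when $[\xi]_\gamma>\log n$. By (1) and (23), $H^\theta\in\mathcal H$ and $H^\theta(t_0)=h+\theta\delta+o(\delta)$. Let $X^\theta$ denote the resulting grid observations.

**The linearized model.** Put
$$\tilde X^\theta=B_{Q^c}(\cdot,0)+A_0+\theta\delta A_1+\tau D_*\xi.$$
Given $V$ and the restriction of $M$ to $Q^c$, this process is Gaussian. Its law depends on $(\theta,V)$ only through $ee^\top+\tau^2D_*^2V$, where $e=(1,\theta\delta)^\top$. Changing $\theta$ is thus equivalent to shifting $V$ by $O(\delta/(\tau D_*)^2)$, which tends to zero in probability. Hence $d_{TV}(\tilde X^0,\tilde X^1)\to0$.

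It remains to compare $X^\theta$ with $\tilde X^\theta$. Condition on $\xi$, with $[\xi]_\gamma\le\log n$. The two vectors are then jointly centred Gaussian.

**Nondegeneracy.** With $Y$ as in Lemma 6, put
$$Y^{\rm out}=Y-\delta A_1=B_{Q^c}(t,\delta\varphi_w)-B_{Q^c}(t,0).$$
By (2) and (3), $\|\partial_t^iY^{\rm out}(t)\|_{L^2}\le C\delta w^{-i}$ for $i\le2$. So (22) gives
$$E\|Y^{\rm out}\|_\Sigma^2\le C\delta^2w^{-2h}\to0.$$
Apply Lemma 6 with $\Lambda=n\delta$, which exceeds $1/w$ because $\kappa<\kappa_0$. Since $\delta^3nw\log^2n\to0$ by (23), and since $h<1/2$, we get $\|\operatorname{Cov}(\Sigma^{-1/2}Y)\|\to0$.

Next, $\partial_hB(t_0,h)$ is not in the closed linear span of $\{B(t,h):0\le t\le1\}$. Otherwise it would be orthogonal to $\zeta_y$ for every $y\in C_c^\infty(\mathbb R\setminus[0,1])$. The function
$$(e^{it_0x}-1)\big(K'(h)/K(h)+i\beta'(h)\operatorname{sgn}x-\log|x|\big)$$
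would then be the Fourier transform of a compactly supported distribution. This is impossible, because it is not differentiable at $0$.

Since $D_*\to\partial_hB(t_0,h)$ in $L^2$, the angle between $D_*$ and that span stays bounded below. Now
$$\tilde X^\theta=B(\cdot,h)+\tau D_*\xi+\theta(Y-Y^{\rm out}),$$
so the preceding bounds give $\operatorname{Cov}(\tilde X^\theta\mid\xi)\ge c'\Sigma$, uniformly in $\xi$.

**The remainder.** On the grid, $X^\theta-\tilde X^\theta=\theta Y^{\rm out}+R$, where
$$R(t)=\tau\xi(t)\int_0^1\big[\partial_hB(t,h+\theta\delta\varphi_w+s\tau\xi)-D_*\big]\,ds.$$
On the window, the integral has Hölder seminorm $O(1)$ and supremum $O(w^\gamma)$ in $L^2$. Thus $E([R]_\gamma^2\mid\xi)\le C\tau^2w^{2\gamma}\log^2n$.

Since $h<1/2$, the middle term of (22) is a multiple of a squared Gagliardo seminorm. By the interpolation bounds of Section 2,
$$\|R\|_\Sigma^2\le C\iint\frac{|\Pi_nR(t)-\Pi_nR(t')|^2}{|t-t'|^{2h+2}}\,dt\,dt'\le C[R]_\gamma^2\,w\,n^{1+2(h-\gamma)}.$$
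By (23), the conditional expectation of this quantity tends to zero.

Lemma 5 and Pinsker's inequality now give $d_{TV}(X^\theta,\tilde X^\theta)\to0$, and hence $d_{TV}(X^0,X^1)\to0$. The two-prior argument yields $\mathcal R_n(t_0)\ge cn^{-\kappa}/16$ for large $n$. Letting $\kappa\downarrow\max(\kappa_1,\kappa_2)$ completes the proof. ∎
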